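\documentclass{article}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{{\noindent\it Proof}\quad}{\hfill$\square$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}

\begin{document}

\title{The $2^h$-ary Golay complementary arrays with sides $2$ and $4$ are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether every binary Golay complementary pair of length $2^m$ is standard is an open question. Xue and Wang proved the analogous statement for $q$-ary Golay complementary array pairs (GAPs) of size $2\times\cdots\times2$, which raises the question of how long the sides may be. We answer it for $q=2^h\ge4$: all $q$-ary GAPs of size $2^{k_1}\times\cdots\times2^{k_r}$ are standard if and only if every side is at most $4$. The positive part also holds for binary arrays and for many other alphabets, in every dimension. In addition, we show for every even $q$ that sides of length $2$ can be removed from the classification problem.
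\end{abstract}

\section{Introduction}

Complementary sequences go back to Golay \cite{Golay}. Let $q$ be even and $\zeta=e^{2\pi\sqrt{-1}/q}$. A $q$-ary array of size $s_1\times\cdots\times s_r$ is a function $f:\prod_k\{0,\dots,s_k-1\}\to\Z_q$. We call the numbers $s_k\ge2$ its {\em sides}. Its {\em aperiodic auto-correlation} is
\[
\mathcal C_f(\bm\tau)=\sum_{\bm x}\zeta^{f(\bm x+\bm\tau)-f(\bm x)},
\]
summed over those $\bm x$ for which both values are defined. Two arrays $f,g$ of the same size form a {\em Golay complementary array pair (GAP)} if $\mathcal C_f(\bm\tau)+\mathcal C_g(\bm\tau)=0$ for all $\bm\tau\ne\bm0$. For $r=1$ this is a {\em Golay complementary pair (GCP)} of sequences.

Suppose that every side is a power of $2$. Writing each index in base $2$ turns an array with $2^m$ entries into a function of $m$ binary {\em digits} $x_1,\dots,x_m$. The pair $(f,g)$ is {\em standard} if
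\begin{equation}\label{eq:std}
\left\{
\begin{aligned}
f&=\frac q2\sum_{k=1}^{m-1}x_{\pi(k)}x_{\pi(k+1)}+\sum_{k=1}^mc_kx_k+c_0,\\
g&=f+\frac q2x_{\pi(1)}+c'
\end{aligned}
\right.
\end{equation}
for a permutation $\pi$ and constants $c_0,\dots,c_m,c'\in\Z_q$. Standard sequence pairs are GCPs, as shown by Davis and Jedwab \cite{DJ} for $q=2^h$ and by Paterson \cite{Pat} for even $q$. Jedwab and Parker \cite{JP} showed that GAPs project to GAPs of lower dimension. Fiedler, Jedwab and Parker \cite{FJP} showed that \eqref{eq:std} is a GAP of size $2\times\cdots\times2$, abbreviated $\bm2^{(m)}$. Hence standard pairs of every size are GAPs. See \cite{XuWang} for recent constructions and counts.

The converse is harder. The exhaustive search of Borwein and Ferguson \cite{BF} shows that every binary GCP of length $2^m\le64$ is standard. On the other hand, Li and Chu \cite{LC} found non-standard quaternary Golay sequences of length $16$, and Fiedler and Jedwab \cite{FJ} traced them to ``cross-over'' pairs of length $8$. The closest result to ours is the theorem of Xue and Wang \cite{XW}: {\em for every even $q$, every $q$-ary GAP of size $\bm2^{(m)}$ is standard.} We know of no earlier classification for an infinite family of sizes having a side longer than $2$.

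Write $q=2^hq'$ with $q'$ odd. Call $q$ {\em admissible} if $5\nmid q$ and the classes of $-1$ and $2$ generate $(\Z/q'\Z)^\times$. Every $q=2^h3^k$ with $h\ge1$, $k\ge0$ is admissible. So is every even $q\le32$ other than $10,20,30$.

\begin{theorem}\label{thm:main}
1) If $q$ is admissible, then every $q$-ary GAP whose sides all lie in $\{2,4\}$ is standard.

2) If $4\mid q$, then a non-standard $q$-ary GAP exists in every size $2^{k_1}\times\cdots\times2^{k_r}$ with some $k_i\ge3$.
\end{theorem}

For $q=2^h\ge4$, this determines exactly the sizes in which all GAPs are standard. Part 1) is the new content. Part 2) follows readily from the example in \cite{FJ}. Our second result applies to every even $q$ and allows longer sides.

\begin{theorem}\label{thm:two}
Let $q$ be even, and suppose that every $q$-ary GCP of length $2^k\le L$ is standard. Then a $q$-ary GAP whose sides are powers of $2$ is standard whenever the product of its sides larger than $2$ is at most $L$. One may take $L=4$ for every even $q$, and $L=64$ for $q=2$.
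\end{theorem}

Two questions are left open: Theorem \ref{thm:main}, 1) for non-admissible $q$, and the binary case with arbitrary long sides. The latter contains the problem on binary sequences of length $2^m$.

As in \cite{XW}, we begin by extracting common divisors from a boundary slice of the pair. For a side of length $2$, this produces two smaller complementary pairs. For longer sides that step is not available in general. Indeed, N\'emeth et al.\ \cite{Nem} proved that bivariate paraunitary matrices of degree one in a variable factor into elementary ones, and gave a counterexample of size $3\times3$. We instead derive two polynomial identities that describe the obstruction. They are a form of the classical Schur (layer-stripping) recursion for paraunitary matrices \cite{Vai}, with its denominators made explicit. Integrating them over a torus produces an algebraic integer all of whose conjugates lie strictly between $1$ and $2$, which is impossible.

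\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminary}

The {\em generating function} of $f$ is $F=\sum_{\bm x}\zeta^{f(\bm x)}\bm z^{\bm x}$. Let $K=\Q(\zeta)$, with ring of integers $\OO$. For a rational function $P$ over $K$, let $\overline P$ be obtained by conjugating the coefficients and inverting the variables. Put $|P|^2=P\overline P$. For vectors, $|\cdot|^2$ is the sum over the entries. The symbol $\int$ denotes the mean over the unit torus. Automorphisms of $K$ act on coefficients and commute with the bar.

\begin{property}\label{p:gap}
Two arrays with $N$ entries each form a GAP if and only if their generating functions satisfy $|F|^2+|G|^2=2N$.
\end{property}

Let $P$ be a polynomial of degree at most $3$ in each variable. If $P$ has degree $d$ in $w$, the {\em marked} exponents of $w$ are $0$ and $d$ when $d\le2$, and $0,1,2,3$ when $d=3$. A monomial is marked if all its exponents are marked. Let $b(P)$ be the number of marked monomials. It is a power of $2$.

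\begin{lemma}\label{l:factor}
Let $X=PQ$ be a factorization over $K$ of the generating function of a $q$-ary array, where $P(\bm0)$ is a root of unity.

1) The coefficients of $P$ lie in $\OO$.

2) If $5\nmid q$ and all sides lie in $\{2,4\}$, then the coefficient of every marked monomial in $P$ has modulus $1$.
\end{lemma}
\begin{proof}
1) Fix a prime ideal of $\OO$, and let $v(P)$ be the least valuation of a coefficient of $P$. Gauss's lemma gives $v(P)+v(Q)=v(X)=0$. Both terms are at most $0$ because the constant terms are units. So both vanish.

2) If a variable occurs in only one of $P,Q$, comparing coefficients of its powers gives factorizations of the same kind for the slices of $X$. We may therefore assume that each variable occurs in both, with degrees $1$ and $2$ in some order. The marked monomials are then the vertices of the degree box of $P$.

Take the lowest or highest coefficient in each variable but one. This gives a factorization $X_e=P_eQ_e$ of a cubic whose coefficients are roots of unity. One factor is linear, and its root $\alpha\in K$ is a unit. Every conjugate of $\alpha$ or of $\alpha^{-1}$ has modulus $\rho$ satisfying $\rho^3\le1+\rho+\rho^2$, so $\rho<1.9$. Hence all conjugates of the algebraic integer
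\[
\beta=|\alpha|^2+|\alpha|^{-2}-3
\]
lie in $[-1,1)$. If $\beta=0$, then $\sqrt5\in K$, contrary to $5\nmid q$. So the norm of $\beta$ is a nonzero integer, which forces $\beta=-1$ and $|\alpha|=1$.

The two end coefficients of the linear factor thus have equal modulus, and then so do those of the quadratic factor. Therefore the coefficients of $P$ at adjacent vertices have equal modulus. Since $|P(\bm0)|=1$, the claim follows.
\end{proof}

\begin{lemma}\label{l:unit}
Let $q$ be admissible, and let $x\in K$ be real and a unit at every prime not dividing $2$. Then the conjugates of $x$ cannot all lie in the open interval $(1,2)$.
\end{lemma}
\begin{proof}
The primes above $2$ in the real subfield of $K$ correspond to the cosets of $\langle-1,2\rangle$ in $(\Z/q'\Z)^\times$. So there is only one, say $\mathfrak p$, and $(x)=\mathfrak p^k$. If all conjugates lie in $(1,2)$, the norm of $x$ exceeds $1$, so $k>0$. Then $x-1$ is an algebraic integer with norm in $(0,1)$, a contradiction.
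\end{proof}

Put $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and write $u^\perp=J\overline u$ for a column vector $u$. Given a monomial $\delta$, a matrix $M$ has {\em type $\delta$} if $M=\delta J\overline MJ^{-1}$. Equivalently,
\[
M=\begin{pmatrix}\Phi&-\delta\overline\Gamma\\ \Gamma&\delta\overline\Phi\end{pmatrix},
\qquad\text{and then}\quad\det M=\delta\,(|\Phi|^2+|\Gamma|^2).
\]
Types multiply under matrix products and are preserved by transposition.

Let $(F,G)$ be a GAP with $N$ entries. Single out a variable $z$, with side $s$. Denote the other variables by $\bm w$ and their sides by $s_w$. Put $\kappa=\prod_ww^{s_w-1}$, $\delta=\kappa z^{s-1}$ and
\[
U=\begin{pmatrix}F&-\delta\overline G\\G&\delta\overline F\end{pmatrix}
=\sum_{j=0}^{s-1}U_j(\bm w)z^j,\qquad\det U=2N\delta.
\]
Every entry of every $U_j$ is the generating function of a $q$-ary array. Since $\det U_0=0$, unique factorization gives
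\begin{equation}\label{eq:U0}
U_0=E\,ac^T,\qquad a=(A,B)^T,\qquad c=(C,D)^T,
\end{equation}
with polynomials over $K$ satisfying $\gcd(A,B)=\gcd(C,D)=1$. We normalize so that $E(\bm0)=1$ and the constant terms of $A,B,C,D$ are $q$-th roots of unity. The polynomials $A,B$ have the same degree in each variable, and so do $C,D$. Put $t_1=|a|^2$ and $t_2=|c|^2$.

The matrices $V=(a\ \ a^\perp)$ and $V'=(c\ \ c^\perp)$ have type $1$ and determinants $t_1,t_2$. Define $M=\sum M_jz^j$ over $K(\bm w)$ by $U=VMV'^T$. It has type $\delta$, and $M_0=\mathrm{diag}(E,0)$. Its first column therefore satisfies
\begin{equation}\label{eq:M}
\Phi_0=E,\qquad\Phi_{s-1}=\Gamma_0=\Gamma_{s-1}=0,\qquad|\Phi|^2+|\Gamma|^2=\frac{2N}{t_1t_2},
\end{equation}
where subscripts indicate coefficients of powers of $z$.

When $s=4$, we say that the pair {\em lifts at $z$} if it remains a GAP after this side is cut into two sides of length $2$. In other words, $1,z,z^2,z^3$ are replaced by $1,z,z',zz'$. This operation does not change $f$ and $g$ as functions of the digits.

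\begin{lemma}\label{l:U1}
Let $s=4$. There are polynomials $Y,Y'$ and a Laurent polynomial $S$ in $\bm w$ such that
\begin{gather}
U_1=\frac S{t_1t_2}\,ac^T+\frac Y{t_1}\,a^\perp c^T+\frac{Y'}{t_2}\,a(c^\perp)^T,\label{eq:U1}\\
S\overline E=\kappa\,\overline Y\,\overline{Y'},\label{eq:S}\\
2Nt_1t_2=|E|^2t_1^2t_2^2+|S|^2+t_2^2|Y|^2+t_1^2|Y'|^2.\label{eq:norm}
\end{gather}
The pair lifts at $z$ if and only if $YY'=0$.
\end{lemma}
\begin{proof}
The coefficients of $z^2$ and $z$ in the last equation of \eqref{eq:M} give $\Phi_2=0$ and $\Phi_1\overline E+\Gamma_2\overline\Gamma_1=0$. Set
\[
S=t_1t_2\Phi_1,\qquad Y=t_1\Gamma_1,\qquad Y'=-t_2\kappa\overline\Gamma_2.
\]
Then $U_1=VM_1V'^T$ is \eqref{eq:U1}, and \eqref{eq:S} holds. The coefficient of $z^0$ gives \eqref{eq:norm}. From \eqref{eq:U1} we obtain
\begin{equation}\label{eq:contract}
(Ja)^TU_1=Yc^T,\qquad U_1Jc=Y'a,\qquad\overline a^{\,T}U_1\overline c=S.
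\end{equation}
Since $a$ and $c$ have coprime entries, $Y,Y'$ are polynomials and $S$ is a Laurent polynomial.

Cutting the side affects the equations of Property \ref{p:gap} only at the coefficients of $z^{\pm1}$. The coefficient of $z$ splits into two parts, one of which is $F_2\overline F_1+G_2\overline G_1$, the coefficient of $z'/z$. So the pair lifts exactly when this part vanishes. Finally,
\[
\kappa\,(F_1\overline F_2+G_1\overline G_2)=\det U_1=t_1t_2\det M_1=-YY'.
\]
\end{proof}

The transpose $U^T$ is the matrix of the GAP $(F,-\delta\overline G)$. Passing to it interchanges $a$ with $c$, $t_1$ with $t_2$, and $Y$ with $Y'$. Arguments ``by symmetry'' below refer to this.

\subsection{The Proof}

Let $q$ be admissible and let all sides lie in $\{2,4\}$. We shall show that the pair lifts at every variable $z$ of side $4$. Suppose that it does not, so that $YY'\ne0$. By \eqref{eq:S} and $E(\bm0)=1$, the polynomial $E$ divides $YY'$. We can therefore write
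\[
E=E_1E_2,\qquad Y=E_2y_1,\qquad Y'=E_1y_2,\qquad S=\kappa\,\overline y_1\overline y_2,
\]
with $E_1(\bm0)=E_2(\bm0)=1$ and nonzero polynomials $y_1,y_2$. Put $n_j=|E_j|^2$. We call $a,E_1,E_2,c$ the {\em four factors}. Their degrees in any variable $w$ add up to $s_w-1$.

\begin{proposition}\label{pr:id}
There are real numbers $\nu_1,\nu_2\in K$, units at every prime not dividing $2$, such that
\begin{equation}\label{eq:id}
\nu_1t_2=n_1t_1^2+|y_1|^2,\qquad\nu_2t_1=n_2t_2^2+|y_2|^2,\qquad\nu_1\nu_2=2N.
\end{equation}
A variable that occurs in neither $E_2$ nor $c$ does not occur in $t_1$. Likewise, a variable that occurs in neither $E_1$ nor $a$ does not occur in $t_2$.
\end{proposition}
\begin{proof}
Put $H_j=n_jt_j^2+|y_j|^2$. Equation \eqref{eq:norm} says that $H_1H_2=2Nt_1t_2$.

Fix an odd prime $p$, and let $\OO_p$ be obtained from $\OO$ by inverting the integers prime to $p$. This is a principal ideal domain. So $\RR=\OO_p[\bm w^{\pm1}]$ is a unique factorization domain, stable under the bar, in which $2N$ is a unit. By Lemma \ref{l:factor}, 1), the four factors are defined over $\RR$. The entries of $a$, and those of $c$, are coprime in $\RR$, because their constant terms are units. By \eqref{eq:contract} and Gauss's lemma, $y_1,y_2\in\RR$.

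We show that $t_2\mid H_1$ in $\RR$. By \eqref{eq:U1}, the vector
\[
\xi=U_1^T\overline a=\frac{\kappa\,\overline y_1\overline y_2\,c+t_1E_1y_2\,c^\perp}{t_2}
\]
lies in $\RR^2$. Using $(c^\perp)^\perp=-c$, we find
\[
\overline\kappa\,y_1\xi-t_1E_1\xi^\perp=\frac{\overline y_2H_1}{t_2}\,c.
\]
Hence $t_2\mid\overline y_2H_1$. Conjugating gives $t_2\mid y_2H_1$. It remains to show that no prime $P$ of $\RR$ divides all of $t_2,y_2,\overline y_2$.

Since $U_{3-j}=\kappa J\overline U_jJ^{-1}$, equations \eqref{eq:U0} and \eqref{eq:contract} give
\[
U_0Jc=0,\qquad U_1Jc=Y'a,\qquad U_2\overline c=-\kappa\overline{Y'}a^\perp,\qquad U_3\overline c=0.
\]
Modulo such a prime $P$, all four vectors vanish. The vectors $Jc$ and $\overline c$ are nonzero modulo $P$. They are proportional over the fraction field of $\RR/(P)$, since their determinant is $\pm t_2$. Thus $UJc\equiv0\pmod P$, which contradicts $\det U=2N\delta$.

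So $t_2\mid H_1$, and by symmetry $t_1\mid H_2$. The quotients $\nu_1,\nu_2$ have product $2N$, so they are units of $\RR$. Being fixed by the bar, they are real constants in $\OO_p^\times$. This holds for every odd $p$.

Finally, let $w$ occur in neither $E_2$ nor $c$. In the identity $U_1Jc=y_2E_1a$, the left side has degree at most $s_w-1$ in $w$, while $E_1a$ has degree exactly $s_w-1$. So $y_2$ is free of $w$. By \eqref{eq:id}, so is $t_1$. The last assertion follows by symmetry.
\end{proof}

The numbers $\nu_j$ are positive by \eqref{eq:id}. Write $b(a)=b(A)=b(B)$ and $b(c)=b(C)=b(D)$. Lemma \ref{l:factor}, 2) and Parseval's identity give
\begin{equation}\label{eq:lower}
\int t_1\ge2b(a),\qquad\int t_2\ge2b(c),\qquad\int n_j\ge b(E_j).
\end{equation}
Call a variable {\em triple} if it occurs in three of the four factors, necessarily with degree $1$ in each. Let $\theta$ be the number of triple variables. Counting marked exponents one variable at a time, we obtain
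\begin{equation}\label{eq:count}
4\,b(a)b(E_1)b(E_2)b(c)=2^\theta N.
\end{equation}

\begin{proposition}\label{pr:triple}
There is no triple variable.
\end{proposition}
\begin{proof}
We average the first identity in \eqref{eq:id} over the variables in turn. At each stage we have an inequality $\nu_1t'\ge nt^2+\rho$ on the torus. Here $n,t,t'$ are the current averages of $n_1,t_1,t_2$, and $\rho\ge0$. Initially $\rho=|y_1|^2$. Let $\langle\cdot\rangle$ denote the average over the next variable $w$.

(i) If $n$ or $t$ is free of $w$, then $\langle t^2\rangle\ge\langle t\rangle^2$ gives
\[
\nu_1\langle t'\rangle\ge\langle n\rangle\langle t\rangle^2+\langle\rho\rangle.
\]

(ii) Otherwise $w$ occurs in $E_1$ and in $t_1$, hence in $a$. By Proposition \ref{pr:id} it occurs in a third factor, so it is triple. Thus $n,t,t'$ involve only the powers $w^{-1},1,w$. With the remaining variables fixed, choose $w_0$ on the unit circle such that $t(w_0)=t(-w_0)=\langle t\rangle$. The means of $n$ and $t'$ over the two points $\pm w_0$ are $\langle n\rangle$ and $\langle t'\rangle$. Averaging over these two points gives $\nu_1\langle t'\rangle\ge\langle n\rangle\langle t\rangle^2$. We continue with $\rho=0$.

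By this procedure and by symmetry,
\[
\nu_1\int t_2\ge\int n_1\cdot\Big(\int t_1\Big)^2,\qquad
\nu_2\int t_1\ge\int n_2\cdot\Big(\int t_2\Big)^2.
\]
As $y_1\ne0$, the first inequality is strict unless a triple variable occurs in both $a$ and $E_1$. The second is strict unless one occurs in both $c$ and $E_2$. Multiplying them, and using \eqref{eq:lower} and \eqref{eq:count}, gives
\[
2N\ge\int n_1\int n_2\int t_1\int t_2\ge2^\theta N.
\]
So $\theta\le1$. If $\theta=1$, the triple variable misses one of the four factors. One of the two inequalities is then strict, and $2N>2N$. Hence $\theta=0$.
\end{proof}

We now bound $\nu_1$ and $\nu_2$ separately. A factor may have nonzero coefficients at unmarked monomials, so $\int t_2$ may exceed $2b(c)$. We therefore integrate against a weight taken from a slice of $U_0$, whose norm is known exactly.

\begin{proposition}\label{pr:bound}
We have
\[
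\nu_1>\frac{2\,b(E_1)\,b(a)^2}{b(c)},\qquad\nu_2>\frac{2\,b(E_2)\,b(c)^2}{b(a)}.
\]
\end{proposition}
\begin{proof}
By symmetry it suffices to treat $\nu_1$. Let $\bm w'$ be the variables occurring in $c$, and let $\bm w''$ be the rest. For $P\in\{E_1,E_2,a\}$, write $b(P)=b'(P)b''(P)$ according to this partition.

For $w\in\bm w''$, put $I_w=\{0,\dots,s_w-1\}$ if $w$ occurs in just one factor, and $I_w=\{0,3\}$ if it occurs in two. For $v\in I=\prod_{w\in\bm w''}I_w$, the coefficient of $(\bm w'')^v$ in $U_0$ is
\[
U_0^v=E_1^vE_2^v\,a^vc^T.
\]
Here $P^v$ is the coefficient in $P$ of a marked monomial in $\bm w''$. If $w$ occurs in $P$ alone, its exponent is $v_w$. If $w$ occurs in $P$ and another factor, its exponent is the lowest or the highest according as $v_w=0$ or $3$. As $v$ runs over $I$, each of the $b''(P)$ marked monomials arises equally often.

Lemma \ref{l:factor}, 2) gives $\int|E_j^v|^2\ge b'(E_j)$ and $\int|a^v|^2\ge2b'(a)$. Define probability densities
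\[
\phi_v=\frac{|E_1^v|^2}{\int|E_1^v|^2},\qquad
\chi_v=\frac{|E_2^v|^2}{\int|E_2^v|^2},\qquad
\psi_v=\frac{|a^v|^2}{\int|a^v|^2}.
\]
By Proposition \ref{pr:triple}, they depend on three disjoint subsets of $\bm w'$, and these subsets do not depend on $v$. The four entries of $U_0^v$ are generating functions of arrays in $\bm w'$, so
\[
\int t_2\,|E_1^v|^2|E_2^v|^2|a^v|^2=4\prod_{w\in\bm w'}s_w=4\,b'(E_1)b'(E_2)b'(a)b(c).
\]
Consequently
\begin{equation}\label{eq:weight}
\int t_2\,\phi_v\chi_v\psi_v\le2b(c).
\end{equation}

Let $\phi$ and $\psi$ be the means of $\phi_v$ and $\psi_v$ over $v\in I$. Let $\langle\cdot\rangle$ now denote the average over all of $\bm w''$. Parseval's identity in $\bm w''$ gives
\[
\langle n_1\rangle\ge b(E_1)\phi,\qquad\langle t_1\rangle\ge2b(a)\psi.
\]
Since there is no triple variable, step (i) of the preceding proof applies to every variable. As $t_2$ is free of $\bm w''$, it yields
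\[
\nu_1t_2\ge4\,b(E_1)b(a)^2\,\phi\psi^2+\langle|y_1|^2\rangle.
\]
Multiply by $\phi_v\chi_v\psi_v$ and integrate. The last term contributes a positive amount, being a product of nonzero nonnegative trigonometric polynomials. By \eqref{eq:weight} and the disjointness of the variables,
\begin{equation}\label{eq:almost}
2b(c)\,\nu_1>4\,b(E_1)b(a)^2\int\phi\phi_v\int\psi^2\psi_v\qquad\text{for every }v\in I.
\end{equation}
Jensen's inequality, applied first to $\log$ and then to $x\log x$, gives
\[
\frac1{|I|}\sum_{v\in I}\log\Big(\int\phi\phi_v\int\psi^2\psi_v\Big)
\ge\int\phi\log\phi+2\int\psi\log\psi\ge0.
\]
So for some $v$ the product of the two integrals in \eqref{eq:almost} is at least $1$. This proves the bound.
\end{proof}

\noindent{\bf Proof of part 1).}
Define
\[
\lambda_1=\frac{\nu_1\,b(c)}{2\,b(E_1)b(a)^2},\qquad
\lambda_2=\frac{\nu_2\,b(a)}{2\,b(E_2)b(c)^2}.
\]
These are real elements of $K$, and they are units at every prime not dividing $2$. By \eqref{eq:id} and \eqref{eq:count} with $\theta=0$, we have $\lambda_1\lambda_2=2$. Proposition \ref{pr:bound} gives $\lambda_1,\lambda_2>1$.

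An automorphism $\sigma$ of $K$ carries the pair to another $q$-ary GAP. It carries the four factors to factors of the same degrees, and $\nu_j$ to $\sigma(\nu_j)$. Proposition \ref{pr:bound} for this new pair gives $\sigma(\lambda_1),\sigma(\lambda_2)>1$. Hence all conjugates of $\lambda_1$ lie in $(1,2)$, contradicting Lemma \ref{l:unit}.

The pair therefore lifts at $z$. The lifted pair again has all sides in $\{2,4\}$, so we may repeat the process until the size is $\bm2^{(m)}$. By the theorem of Xue and Wang \cite{XW}, the resulting pair has the form \eqref{eq:std}. The functions of the digits have not changed, so the original pair is standard. \hfill$\square$

\medskip
\noindent{\bf Proof of part 2).}
Take the cross-over pair (see \cite{FJ,FJP})
\[
f=\tfrac q4\,(0,0,0,2,0,0,2,0),\qquad g=\tfrac q4\,(0,1,1,2,0,3,3,2).
\]
At shifts $1,\dots,7$, the auto-correlations of $f$ are $-1,0,3,0,1,0,1$, and those of $g$ are their negatives. The function $2(g-f)$ is not constant, whereas it is constant for every standard pair.

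For any GAP $(F,G)$, let $\delta=\prod_kz_k^{s_k-1}$, and let $u$ be either some $z_k^{s_k}$ or a new variable. By Property \ref{p:gap},
\[
(F+u\delta\overline G,\ G-u\delta\overline F)
\]
is a GAP in which one side has been doubled or a new side of length $2$ has been added. It contains the old pair as a sub-array, so $2(g-f)$ remains non-constant. Iteration reaches every size in the statement. \hfill$\square$

\section{Proof of Theorem \ref{thm:two}}

The idea is that a GAP with a side of length $2$ must arise from two smaller GAPs by the product construction used in \cite{FJP}. We use induction on the number $N$ of entries, counting pairs with one entry as standard.

If no side equals $2$, then $N\le L$. The substitution $z_k=z^{s_1\cdots s_{k-1}}$ in Property \ref{p:gap} gives a GCP of length $N$ with the same digits. It is standard by hypothesis.

Otherwise, choose a variable $z$ with side $s=2$. Equation \eqref{eq:M} gives $\Phi=E$, $\Gamma=0$ and $|E|^2t_1t_2=2N$. Each factor is thus a unit in the Laurent polynomial ring. So $E=1$, the functions $t_1,t_2$ are constants, and
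\begin{equation}\label{eq:split}
U=V\,\mathrm{diag}(1,\kappa z)\,V'^T.
\end{equation}

Let $\ell(P)$ be the number of nonzero terms of $P$. The constant $t_1$ is the sum of the squared moduli of the coefficients of $A$ and $B$. These are algebraic integers by Lemma \ref{l:factor}, 1). Apply the inequality of arithmetic and geometric means in each embedding of $K$ and multiply. The norm of $t_1$ is then seen to be at least $(\ell(A)+\ell(B))^{[K:\Q]}$. The same argument applies to $t_2$, so
\[
2N\ge(\ell(A)+\ell(B))(\ell(C)+\ell(D)).
\]
Each of $AC,AD,BC,BD$ has $N/2$ terms, so the right side is at least $2N$. Equality follows. Hence in each of these four products, every monomial arises in exactly one way. In particular, all nonzero coefficients of $A,B,C,D$ are $q$-th roots of unity.

Replace these coefficients by $1$. Each of the four products becomes
\[
\prod_w\ \prod_{2^j<s_w}(1+w^{2^j}),
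\]
which has one factor, irreducible over $\Q$, for each digit. By unique factorization, $A$ and $B$ are supported on the cube spanned by a set $T$ of digits. Likewise $C$ and $D$ are supported on the cube spanned by the complementary set of digits of $\bm w$.

Divide $T$ into maximal runs of consecutive digits of the same index, and assign a new variable to each run. Two runs of the same index are separated by at least one digit. Therefore distinct shifts of the new array correspond to distinct shifts of the old one. Since $t_1$ is constant, $(A,B)$ becomes a GAP. It has fewer than $N$ entries, and the product of its sides larger than $2$ is at most $L$. By induction it is standard, and the same holds for $(C,D)$.

Both pairs thus remain complementary when every digit receives its own variable. Form the right side of \eqref{eq:split} from these two pairs, with $\kappa$ replaced by the product of all the digit variables. The result has type $\kappa z$ and determinant $2N\kappa z$. Its first column is therefore a GAP of size $\bm2^{(m)}$, given by the same functions of the digits as $(f,g)$. It is standard by \cite{XW}, which completes the induction.

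The value $L=64$ for $q=2$ comes from \cite{BF}. For $L=4$, it suffices by \cite{XW} to show that every GCP of length $4$ lifts. In this case $A,B,C,D$ are roots of unity, $E=\kappa=1$ and $t_1=t_2=2$. Divide each entry of \eqref{eq:U1} by the corresponding entry of $ac^T$. This shows that the four numbers
\[
\frac S4\pm\frac{Y\,\overline{AB}}2\pm\frac{Y'\,\overline{CD}}2
\]
all have modulus $1$. The three summands are therefore pairwise orthogonal as vectors in the real plane, so one of them vanishes. By \eqref{eq:S} we get $YY'=0$, and the pair lifts by Lemma \ref{l:U1}. \hfill$\square$

\begin{thebibliography}{00}

\bibitem{BF} P. B. Borwein and R. A. Ferguson, ``A complete description of Golay pairs for lengths up to 100,'' {\em Math. Comp.}, vol. 73, pp. 967--985, 2004.

\bibitem{DJ} J. A. Davis and J. Jedwab, ``Peak-to-mean power control in OFDM, Golay complementary sequences, and Reed--Muller codes,'' {\em IEEE Trans. Inf. Theory}, vol. 45, pp. 2397--2417, 1999.

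\bibitem{FJ} F. Fiedler and J. Jedwab, ``How do more Golay sequences arise?'' {\em IEEE Trans. Inf. Theory}, vol. 52, pp. 4261--4266, 2006.

\bibitem{FJP} F. Fiedler, J. Jedwab, and M. G. Parker, ``A multi-dimensional approach to the construction and enumeration of Golay complementary sequences,'' {\em J. Combin. Theory Ser. A}, vol. 115, pp. 753--776, 2008.

\bibitem{Golay} M. J. E. Golay, ``Static multislit spectrometry and its application to the panoramic display of infrared spectra,'' {\em J. Opt. Soc. Amer.}, vol. 41, pp. 468--472, 1951.

\bibitem{JP} J. Jedwab and M. G. Parker, ``Golay complementary array pairs,'' {\em Des. Codes Cryptogr.}, vol. 44, pp. 209--216, 2007.

\bibitem{LC} Y. Li and W. B. Chu, ``More Golay sequences,'' {\em IEEE Trans. Inf. Theory}, vol. 51, pp. 1141--1145, 2005.

\bibitem{Nem} B. N\'emeth, B. K\"ov\'er, B. Kulcs\'ar, R. B. Mikl\'osi, and A. Gily\'en, ``On variants of multivariate quantum signal processing and their characterizations,'' arXiv:2312.09072, 2023.

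\bibitem{Pat} K. G. Paterson, ``Generalized Reed--Muller codes and power control in OFDM modulation,'' {\em IEEE Trans. Inf. Theory}, vol. 46, pp. 104--120, 2000.

\bibitem{Vai} P. P. Vaidyanathan, {\em Multirate Systems and Filter Banks}, Prentice Hall, 1993.

\bibitem{XuWang} X. Wang, ``A unified construction and enumeration of 2-phase and 4-phase Golay complementary sequence pairs,'' arXiv:2606.17651, 2026.

\bibitem{XW} E. Xue and Z. Wang, ``The $q$-ary Golay complementary arrays of size $\bm2^{(m)}$ are standard,'' arXiv:2207.04374, 2022.

\end{thebibliography}
\end{document}
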